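# Constant Gauss curvature foliations of anti-de Sitter spacetimes with particles, without a convexity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Schlenker proved that the complement of the convex core of a *convex* globally hyperbolic maximal AdS 3-manifold with particles of angles less than π is foliated by surfaces of constant Gauss curvature. We remove the convexity hypothesis by showing that it always holds, which answers a question of Bonsante and Schlenker. We also allow angles equal to π, prove that the foliation is smooth off the particles, and show that the bound π is sharp.

## 1. Known results and new results

A *particle* is a cone singularity along a timelike geodesic. We write GHMC for "globally hyperbolic, maximal, with a closed Cauchy surface". If the Cauchy surface is $\Sigma$ and the cone angles are $\theta_i$, put
$$\chi_\theta=\chi(\Sigma)+\sum_i\Big(\frac{\theta_i}{2\pi}-1\Big).$$

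Without particles, GHMC AdS 3-manifolds were classified by Mess [Me]. Their foliations by surfaces of constant mean curvature (CMC) and of constant Gauss curvature were constructed by Barbot, Béguin and Zeghib [BBZ1, BBZ2].

With particles, the best previous results assume that all $\theta_i<\pi$, that $\chi_\theta<0$, and that the spacetime is **convex**, meaning that it contains a locally convex Cauchy surface orthogonal to the particles. Under these assumptions:

- Bonsante and Schlenker [BS] constructed the convex core and extended Mess's parametrization.
- Toulisse [T] proved existence and uniqueness of a maximal surface.
- Chen and Schlenker [CS] constructed a continuous foliation of the complement of the convex core by surfaces of constant Gauss curvature, and proved its uniqueness.
- Chen and Tamburelli [CT] constructed the CMC foliation.

Whether convexity is automatic was asked in [BS, §2]. The question is recorded as open in [T, §3.1] and [CT, §2], and I know of no later answer.

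**Theorem A.** *Let $M$ be any GHMC AdS spacetime with particles of angles $\theta_i\in(0,\pi]$. Exclude two cases: $\Sigma$ is a torus with no particles, or $\Sigma$ is a sphere with exactly four particles, all of angle $\pi$. Then $\chi_\theta<0$, and the following hold.*

1. *$M$ is convex, and its convex core $C(M)$ is compact and nonempty.*
2. *$M\setminus C(M)$ has two components. Each is foliated by locally strictly convex Cauchy surfaces of constant Gauss curvature $K$, orthogonal to the particles, with one leaf for each $K<-1$. Every smooth orthogonal closed surface of constant curvature $K<-1$ is a leaf.*
3. *$M$ is foliated by orthogonal Cauchy surfaces of constant mean curvature $H$, with one leaf for each $H\in\mathbb R$. Every smooth orthogonal closed CMC surface is a leaf.*
4. *Every leaf has bounded principal curvatures. Off the particles, the functions $K$ and $H$ defining the foliations are $C^\infty$ and have timelike gradient.*

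In the two excluded cases $\chi_\theta=0$, and Gauss–Bonnet rules out statement 2.

By statement 1, for angles less than π the parametrizations by two copies of Teichmüller space in [BS, Theorem 1.4] and [CS, Theorem 1.2] describe **all** GHMC AdS spacetimes with those particles.

**Theorem B.** *For every $\delta>0$ there are GHMC AdS spacetimes of each of the following kinds, with four particles of angles in $(\pi-\delta,\pi+\delta)$.*

*(a) $\chi_\theta>0$, and there is no smooth orthogonal locally convex Cauchy surface.*

*(b) $\chi_\theta<0$, and no admissible surface has constant mean curvature or constant Gauss curvature $K<-1$.*

Admissible surfaces are defined in §2. All leaves in Theorem A are admissible.

**Method.** Earlier proofs start from a convex surface, which supplies barriers and compactness. We start from a Cauchy surface with no sign condition on its curvature. In a thin slab around it we solve
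$$H=-c+\lambda\big(\cos a-\cos(a+\tau)\big),$$
where $\tau$ is the signed distance to the surface. This equation preserves the upper bound $\cot a$ on the principal curvatures with no loss. The step can therefore be repeated with slabs of fixed width, and it reaches a CMC surface after finitely many repetitions (§5).

We also use Gerhardt's barrier method [G], the idea of continuing from a single CMC surface [AMT], and the fact that CMC surfaces are parallel to surfaces of constant Gauss curvature, used in this setting in [CT]. The proofs do not use the four results listed above.

## 2. Setting

### Spacetimes

For $0<\theta<2\pi$, let $C_\theta$ be the flat cone with metric $d\rho^2+\rho^2d\omega^2$, where $\omega\in\mathbb R/\theta\mathbb Z$. Put $\nu=2\pi/\theta$. The model of a particle is
$$\mathrm{AdS}_\theta=\mathbb R\times C_\theta,\qquad g=-(1+\rho^2)\,dt^2+\frac{d\rho^2}{1+\rho^2}+\rho^2d\omega^2 .$$
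On sectors of $C_\theta$ we use Euclidean coordinates $y$, with derivative $D$ and Laplacian $\Delta_0$. In the coordinates $(t,y)$ the coefficients of $g$ are smooth up to $y=0$, and $g=-dt^2+|dy|^2+O(\rho^2)$.

A spacetime with particles is a connected, oriented, time-oriented 3-manifold locally modelled on these spaces. Points off the particles are *regular*. Causal curves are locally Lipschitz and may run along particles. Closed surfaces are connected and embedded. A *Cauchy surface* is a closed topological surface met exactly once by every inextendible causal curve.

We use two results from causality theory.

**(E)** [BBS, Proposition 6.24]. A globally hyperbolic AdS spacetime with particles has a maximal globally hyperbolic extension, unique up to isometry. Hence, if $M$ is maximal and $M'$ is globally hyperbolic, an isometry between neighbourhoods of Cauchy surfaces, matching these surfaces, extends to an embedding $M'\to M$ preserving Cauchy surfaces.

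**(F)** [Mi]; see also [BeS, Theorem 3]. If a closed field of sharp convex cones on a manifold has a Cauchy hypersurface, then there is a smooth function $\mathbf t$ with $d\mathbf t(v)\ge|v|$ on the cones, for some complete Riemannian metric.

To apply (F), use the smooth coordinates $(t,x)$ with $x=\rho e^{i\nu\omega}$, and assign the cone $|dx|\le\nu\,dt$ to points of the axis. The resulting cone field is closed. It has the same causal curves, because $\dot x=0$ almost everywhere on $\{x=0\}$. Thus $\mathbf t$ runs from $-\infty$ to $+\infty$ along every inextendible causal curve.

Fix a smooth future timelike vector field $T$ equal to $\partial_t$ near the particles. Its flow lines and $\mathbf t$ identify $M$ with $\Sigma\times\mathbb R$, and every Cauchy surface is a graph over $\Sigma$. A locally acausal closed surface isotopic to a Cauchy surface is again Cauchy: it separates the two ends of $M$, and causal curves can cross it in only one direction.

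**Lemma 2.1.** *For every $R>0$ there is a smooth function $\mathbf t'$ on $\{|\mathbf t|\le R\}$ such that $|\mathbf t'-\mathbf t|<1$, $d\mathbf t'$ is positive on future causal vectors, and $\mathbf t'$ depends only on $t$ near each particle.*

*Proof.* Near a particle put $\mathbf t_0(t)=\mathbf t(t,0)$ and $\mathbf t'=\mathbf t_0+\zeta(\rho)(\mathbf t-\mathbf t_0)$. Here $0\le\zeta\le1$, $\zeta=0$ near $0$, $\zeta=1$ for $\rho\ge\varepsilon$, and $|\rho\zeta'|\le\varepsilon$. Since $\mathbf t-\mathbf t_0=O(\rho)$, the form $d\mathbf t'$ differs by $O(\varepsilon)$ from a convex combination of $d\mathbf t$ and $d\mathbf t_0$. Take $\varepsilon$ small. ∎

### Surfaces

Let $S$ be a closed surface and $S^\circ$ its set of regular points. We call $S$:

- *smooth* if $S^\circ$ is smooth and spacelike;
- *orthogonal* if near each singular point it is a graph $t=u(y)$ with $u-u(0)=o(\rho)$;
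- *admissible* if it is a smooth Cauchy surface whose local graphs satisfy $|Du|\le C\rho$ and $|D^2u|\le C$.

An orthogonal Cauchy surface, not necessarily smooth, is *future-convex* if its future is locally convex at its regular points. *Past-convex* is defined symmetrically. The *convex core* $C(M)$ is what remains after removing the open pasts of all future-convex Cauchy surfaces and the open futures of all past-convex ones. In the setting of [BS], this is their smallest convex region.

On a smooth surface let $n$ be the future unit normal, $I$ the induced metric, $B=\nabla n$ and $II=I(B\cdot,\cdot)$. Let $k_1\ge k_2$ be the principal curvatures and $H=k_1+k_2$. Future-convex surfaces have $B\ge0$.

For a graph near a particle,
$$II=\beta(y,Du)\big(D^2u+\Gamma(y,Du)\big),\qquad H=A^{ij}(y,Du)D_{ij}u+b(y,Du).\tag{1}$$
The coefficients are smooth where the graph is spacelike, $\beta$ and $(A^{ij})$ are positive, and $\Gamma=O(\rho)$. Near $(y,Du)=(0,0)$ we have $b=O(\rho)$, while $\beta-1$, $A^{ij}-\delta^{ij}$ and $I_{ij}-\delta_{ij}$ are $O(\rho^2+|Du|^2)$.

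On an admissible surface,
$$I_{ij}=\delta_{ij}+O(\rho^2),\qquad DI_{ij}=O(\rho).\tag{2}$$
In particular, Gauss–Bonnet gives $\int_SK=2\pi\chi_\theta$.

We use the following standard identities. The second holds for any ambient function $F$, and the third is Simons' identity:
$$K=-1-k_1k_2,\qquad \nabla^2(F|_S)=\operatorname{Hess}F+dF(n)\,II,\qquad \Delta II=\nabla^2H+K(2\,II-HI).\tag{3}$$
Under a normal variation $\varphi n$,
$$\dot H=\Delta\varphi-(|B|^2+2)\varphi.\tag{4}$$

A continuous function on an open subset of $M$ is *tame* if it is smooth off the particles, and its first and second derivatives in $(t,y)$ are locally bounded near the particles.

## 3. Three geometric lemmas

In this section $M$ is GHMC, with arbitrary angles in $(0,2\pi)$.

**Lemma 3.1 (slabs).** *Let $S$ be admissible. Let $J\ni0$ be an open interval such that $\cos\tau+k_m\sin\tau$, for $m=1,2$, has a positive lower bound on $S^\circ\times J'$ for every compact $J'\subset J$. Then the normal exponential map embeds $S\times J$ in $M$, with metric*
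$$-d\tau^2+I_\tau,\qquad I_\tau=I\big((\cos\tau+\sin\tau\,B)\,\cdot\,,(\cos\tau+\sin\tau\,B)\,\cdot\,\big).$$
*The function $\tau$ is tame. The leaves $S^\tau$ are admissible, with principal curvatures*
$$k_m^\tau=\tan(\arctan k_m-\tau),\qquad\text{so that}\quad \partial_\tau k_m^\tau\le-1.\tag{5}$$

*Proof.* The formulas are standard on $S^\circ\times J$. We first check that $S\times J$ has the required local model along each singular line.

Normalize $u(0)=0$. Develop sectors into the AdS quadric in $\mathbb C\times\mathbb R^2$ by $(t,y)\mapsto(\sqrt{1+\rho^2}\,e^{it},y)$. If $X(y)$ is the position vector of $S$, the normal exponential map is
$$E(y,\tau)=\cos\tau\,X+\sin\tau\,n.$$
Its time coordinate is $\tau+O(\rho)$. Its $y$-component $y_\tau$ is $O(\rho)$ and satisfies $Dy_\tau=\cos\tau+\sin\tau\,B$. Integrating along rays and using (2) gives $y_\tau\cdot y\ge c_0\rho^2$ for small $\rho$, with $c_0>0$ locally uniform in $\tau$.

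So $|y_\tau|$ is comparable to $\rho$, and the arguments of $y_\tau$ and $y$ differ by less than $\pi/2$. Therefore $E$ defines a continuous map into $\mathrm{AdS}_\theta$. It is the identity on the axis, and an orientation-preserving local isometry from the complement of the axis to the complement of the axis.

Interpolating time, radius and argument linearly with the identity shows that $E$ has local degree one at each point of the axis. Every nearby regular point thus has exactly one nearby preimage. By invariance of domain, $E$ is a chart.

The spacetime $S\times J$ is globally hyperbolic, and its leaves are Cauchy surfaces. Indeed, a causal curve on which $\tau$ stays in a compact subinterval has a projection to $S$ of finite length, so it has endpoints. By (E), $S\times J$ embeds in $M$.

Finally, $\partial_\tau=\partial_t+O(\rho)$, and $\operatorname{Hess}\tau=-II_\tau$ is bounded on compact subintervals. So $\tau$ is tame, and the leaves are admissible by (1). ∎

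We call $Z=S\times[-\eta,\eta]$, with $[-\eta,\eta]\subset J$, a *slab* about $S$.

**Lemma 3.2 (touching).** *Let $S$ be a piece of an admissible surface. Let $S'$ be orthogonal, and suppose that $S'$ lies in the past of $S$ near a common point $p$.*

*(a) If $S'$ is smooth, there are regular points $x_j\in S'$ and $z_j\in S$ tending to $p$ such that $k_m^{S'}(x_j)\le k_m^S(z_j)+o(1)$ for $m=1,2$.*

*(b) If $S'$ is future-convex, then $\sup k_2^S\ge0$.*

*The time-reversed statements also hold.*

*Proof.* At a regular point this is the usual comparison; for (b), compare with a support plane of $S'$.

Suppose $p$ is singular, and write the surfaces as graphs $u'\le u$. On a fixed small closed disc consider
$$u'-u+\varepsilon\rho-\rho^3.$$
This function vanishes at the vertex and is positive nearby, by orthogonality. So it has a maximum at a point $y_\varepsilon$ with $0<\rho<\sqrt\varepsilon$.

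For a suitable constant, the graph of $\tilde u=u-\varepsilon\rho+\rho^3+\text{const}$ touches $S'$ from the future over $y_\varepsilon$. Since $D^2\rho\ge0$, at this point we have $D\tilde u=o(1)$ and $D^2\tilde u\le D^2u+o(1)$ as $\varepsilon\to0$. By (1) and the boundedness of $D^2u$, the principal curvatures of this graph are at most those of $S$ plus $o(1)$. Apply the regular case to this graph and $S'$. ∎

**Lemma 3.3 (maximum principles).** *Let $S$ be admissible.*

*(a) If $f\in C^2(S^\circ)$ is bounded and $\Delta f\ge Vf$, where $\inf V>0$, then $f\le0$. The same holds on a punctured disc if $f\le0$ on its boundary circle.*

*(b) Suppose $H=F|_S$ with $F$ tame. There are regular points $x_j$ with $k_1(x_j)\to\sup k_1$, and unit tangent vectors $e_j$ at $x_j$, such that at $x_j$*
$$\operatorname{Hess}F(e_j,e_j)+dF(n)\,k_1+(2k_1-H)(k_1^2-Hk_1-1)\le o(1).\tag{6}$$

*Proof.* Choose a smooth function $\psi\le0$ on $S^\circ$ equal to $\log\rho$ near the singular points. By (2), $\Delta\psi$ is bounded. For any bounded continuous $f$ on $S^\circ$, the function $f+\varepsilon\psi$ has a maximum at a regular point $x_\varepsilon$, and $f(x_\varepsilon)\to\sup f$ as $\varepsilon\to0$.

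In (a), if $\sup f>0$, then $x_\varepsilon$ is interior for small $\varepsilon$. There $Vf\le\Delta f\le C\varepsilon$, a contradiction.

In (b), take $f=k_1$. Extend a unit $k_1$-eigenvector $e$ at $x_\varepsilon$ by radial parallel transport. We have $II(e,e)\le k_1$, with equality at $x_\varepsilon$. Hence at that point
$$(\Delta II)(e,e)=\Delta\big(II(e,e)\big)\le C\varepsilon.$$
Now use (3), together with $k_1-k_2=2k_1-H$ and $K=k_1^2-Hk_1-1$. ∎

## 4. Prescribed mean curvature in a slab

In §§4–7 all angles are at most $\pi$, so $\nu\ge2$.

Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_\mu$ consist of the functions on a punctured cone or cone disc whose rescalings $r^{-\mu}f(r\,\cdot)$ are uniformly bounded in $C^{k,\alpha}(\{1/2\le\rho\le1\})$.

We use the classical fact that, on the whole punctured cone,
$$\Delta_0:C^{2,\alpha}_\mu\to C^{0,\alpha}_{\mu-2}\quad\text{is an isomorphism if }\mu\notin\nu\mathbb Z.\tag{7}$$
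See [MP]. The excluded weights are the growth rates of the separated solutions of $(\rho\partial_\rho)^2w+\partial_\omega^2w=0$.

**Lemma 4.1.** *Let $w$ be bounded and locally $C^{2,\alpha}$ on a punctured cone disc. On a smaller disc the following hold.*

*(a) If $\Delta_0w\in C^{0,\alpha}_{-1/2}$, then $w\in\mathbb R+C^{2,\alpha}_{3/2}$, with norm at most $C(\|\Delta_0w\|+\sup|w|)$.*

*(b) If $\Delta_0w\in\mathbb R+C^{0,\alpha}_{1/2}$, then $Dw=O(\rho)$ and $D^2w=O(1)$.*

*Proof.* In (a), cut off the right side and subtract the solution given by (7) with $\mu=3/2$. In (b), first subtract a multiple of $\rho^2$, and then do the same with some $\mu\in(2,5/2)\setminus\nu\mathbb Z$.

In both cases the remainder is bounded and harmonic, so it has the form
$$a_0+\sum_{j\ge1}\rho^{j\nu}(a_j\cos j\nu\omega+b_j\sin j\nu\omega).$$
Since $\nu\ge2$, it lies in $\mathbb R+C^{2,\alpha}_2$ on a smaller disc, with norm controlled by its supremum. ∎

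Part (b) is the step that fails for angles greater than $\pi$.

Let $S$ be admissible. Let $\mathcal X$ be the Banach space of locally $C^{2,\alpha}$ functions on $S^\circ$ that lie in $\mathbb R+C^{2,\alpha}_{3/2}$ near each singular point. Define $\mathcal Y$ likewise, using $C^{0,\alpha}$ and $C^{0,\alpha}_{-1/2}$.

For small $v\in\mathcal X$, let $S_v$ be obtained by moving each $x\in S$ along $T$ for time $v(x)$. It is a Cauchy surface, and near a particle it is the graph of $u+v$.

In the next two lemmas, $F_s=F_0+sF'$ with $F_0$ and $F'$ tame.

**Lemma 4.2 (deformation).** *Let $S$ be admissible, with $H=F_0$ and $dF_0(n)\ge0$. For small $s$ there is a unique small $v_s\in\mathcal X$ such that $S_{v_s}$ has $H=F_s$. These surfaces are admissible. If $F_0$ and $F'$ are constant, then $s\mapsto v_s\in\mathcal X$ is smooth, and $v_s(x)$ is jointly smooth off the particles.*

*Proof.* **Step 1: regularity of $S$.** The functions $r^{-2}(u(r\,\cdot)-u(0))$ are uniformly $C^{1,1}$ on annuli. By (1) they solve uniformly elliptic equations with uniformly Lipschitz coefficients. Since $F_0$ is tame, two applications of the interior Schauder estimates give
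$$u-u(0)\in C^{3,\alpha}_2.\tag{8}$$
Put $N=-g(T,n)>0$. By (8), $N-1\in C^{2,\alpha}_2$ near the singular points. So multiplication by $N$ is an automorphism of $\mathcal X$.

**Step 2: linearization.** Let $\Phi(v,s)$ be the function $H-F_s$ on $S_v$, pulled back to $S$. The mean curvature term is a smooth map from a neighbourhood of $0$ in $\mathcal X$ to $\mathcal Y$, by (1).

The term $F_s(u+v,y)$ is $C^1$. Indeed, $\partial_tF_s(u+v,y)$ is bounded in Lipschitz norm and depends continuously on $(v,s)$ in the supremum norm. By interpolation it depends continuously on $(v,s)$ in $C^{0,\alpha}_0$.

Since $H-F_0$ vanishes on $S$, the tangential part of $T$ does not contribute to the derivative. By (4),
$$D_v\Phi(0,0)\,v=(\Delta-V)(Nv),\qquad V=|B|^2+2+dF_0(n)\ge2 .$$
By (8), $V\in C^{0,\alpha}_0$ near the singular points.

**Step 3: invertibility.** Choose a metric $h$ on $S^\circ$ equal to $|dy|^2$ near the singular points. Put $L_r=(1-r)(\Delta_h-1)+r(\Delta-V)$ for $r\in[0,1]$.

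By (8), the $\mathcal Y$-norm of $(L_r-\Delta_0)v$ on $\{\rho<\varepsilon\}$ is at most $C\varepsilon^{1/2}\|v\|_{\mathcal X}$. Lemma 4.1(a) and the interior estimates therefore give
$$\|v\|_{\mathcal X}\le C\big(\|L_rv\|_{\mathcal Y}+\sup|v|\big),$$
uniformly in $r$. Each $L_r$ is injective, by the proof of Lemma 3.3(a). Since $\mathcal X\subset C^0$ is compact, the term $\sup|v|$ can be dropped.

The operator $L_0$ is onto. To see this, let $w=C-\zeta\rho^{3/2}$, where $C$ is large and $\zeta$ is a cutoff equal to $1$ near the singular points. Then $w>0$ and $L_0w\le-1$ everywhere, and $L_0w\le-\rho^{-1/2}$ near those points. Given $f\in\mathcal Y$, a multiple of $w$ bounds the solutions of $L_0v=f$ with zero boundary values on an exhaustion of $S^\circ$. A subsequence converges to a bounded solution, which lies in $\mathcal X$ by scaled interior estimates and Lemma 4.1(a).

By the method of continuity, $L_1$ is an isomorphism. The implicit function theorem now gives $v_s$, smoothly in $s$ when $F_0$ and $F'$ are constant. Interior elliptic regularity gives smoothness off the particles.

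**Step 4: admissibility.** The function $\tilde u=u+v_s$ lies in $\mathbb R+C^{2,\alpha}_{3/2}$. So $A^{ij}-\delta^{ij}\in C^{0,\alpha}_1$ and $D^2\tilde u\in C^{0,\alpha}_{-1/2}$. Hence
$$\Delta_0\tilde u=F_s(\tilde u,y)-b-(A^{ij}-\delta^{ij})D_{ij}\tilde u\ \in\ \mathbb R+C^{0,\alpha}_{1/2}.$$
Apply Lemma 4.1(b). ∎

**Lemma 4.3 (compactness).** *Let $F_s$ be defined near a slab $Z$. Let $S_j\subset Z$ be admissible surfaces with uniformly bounded principal curvatures and $H=F_{s_j}$, where $s_j\to s$. Then there is an admissible $S_\infty\subset Z$ with $H=F_s$ such that, along a subsequence, $S_j=(S_\infty)_{v_j}$ with $v_j\to0$ in $\mathcal X$.*

*Proof.* Each $S_j$ is a graph in $Z$. On it put
$$W=d\tau(n)=-g(n,\partial_\tau)=\sqrt{1+|\nabla\tau|^2}.$$
The curvatures of $S_j$ and of the leaves of $Z$ are bounded, so differentiating gives $|\nabla W|\le C_1W^2$, with $C_1$ independent of $j$.

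Consider a maximum of $We^{2C_1\tau}$. At a singular point, $W=1$. At a regular point, $2C_1W|\nabla\tau|=|\nabla W|\le C_1W^2$, so $W\le2/\sqrt3$. Hence $W$ is uniformly bounded, and the $S_j$ are uniformly spacelike.

By (1), their local graphs near the particles satisfy $|D^2u_j|\le C$ uniformly. Integrating from the vertex gives $|Du_j|\le C\rho$. The same second derivative bound holds in regular charts. By Arzelà–Ascoli and the Schauder estimates, a subsequence converges to an admissible solution, smoothly off the particles. The bounds (8) are uniform and $2>3/2$, so the convergence holds in $\mathcal X$. ∎

A tame function $F$ defined near a slab $Z=S\times[-\eta,\eta]$ is *adapted* to $Z$ if, at regular points of $Z$:

- (i) $dF(n)\ge0$ for every future unit timelike vector $n$;
- (ii) $\operatorname{Hess}F(e,e)\ge-C$ for some constant $C$ and every unit spacelike vector $e$;
- (iii) $\inf_{S^\eta}(F-H)>0$ and $\inf_{S^{-\eta}}(H-F)>0$.

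Adapted functions form a convex set.

**Proposition 4.4.** *Let $S$ be admissible, with mean curvature the restriction of a tame function. If $F$ is adapted to a slab $Z$ about $S$, then the interior of $Z$ contains an admissible surface with $H=F$.*

*Proof.* We first find an adapted function for which $S$ itself is a solution. Using a cutoff in $\tau$, extend the mean curvature of $S$ to a tame function $G$ near $Z$. For $n$ and $e$ as in (i) and (ii),
$$|dG(n)|\le C\,d\tau(n),\qquad |\operatorname{Hess}G(e,e)|+|\operatorname{Hess}\tau(e,e)|\le C\big(1+d\tau(e)^2\big).$$
With $\mu=C+1$ it follows that
$$\operatorname{Hess}(e^{\mu\tau})(e,e)\ge\mu e^{\mu\tau}\big(d\tau(e)^2-C\big).$$
So $F_0=G+\Lambda(e^{\mu\tau}-1)$ is adapted for large $\Lambda$, and $H=F_0$ on $S$.

Put $F_s=(1-s)F_0+sF$. Consider the set of $s\in[0,1]$ for which $Z$ contains an admissible solution of $H=F_s$. It contains $0$. By (iii) and Lemma 3.2, no such solution touches $\partial Z$. The set is therefore open, by (i) and Lemma 4.2.

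On these solutions $|H|$ is uniformly bounded. By (i), (ii) and (6), $\sup k_1$ is uniformly bounded, and hence so is $|B|$. The set is closed by Lemma 4.3, so it contains $1$. ∎

## 5. Existence of one CMC surface

**Proposition 5.1.** *Every GHMC AdS spacetime with angles at most $\pi$ contains an admissible CMC surface.*

*Proof.* Start with a level set of the function in Lemma 2.1. It is admissible and totally geodesic near the particles, so its mean curvature is the restriction of a tame function. Choose $c>0$ and $a\in(0,\pi/4)$, with $\cot a\ge c+1$, so that it satisfies
$$-c\le H\le c,\qquad k_1\le\cot a.\tag{9}$$

Let $\mathcal S$ be the nonempty class of admissible surfaces that satisfy (9) and whose mean curvature is the restriction of a tame function. For $S\in\mathcal S$ put $m(S)=\sup(H+c)\ge0$.

Fix $\eta\in(0,a)$ with $(c+\cot a)\tan\eta<1$, and put
$$\lambda=\frac{3c}{\cos a-\cos(a+\eta)}.$$
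The principal curvatures of any $S\in\mathcal S$ have absolute value at most $c+\cot a$. So by Lemma 3.1, every $S\in\mathcal S$ has a slab $Z=S\times[-\eta,\eta]$ of this fixed width.

**Claim.** For every $S\in\mathcal S$ there is $S'\in\mathcal S$ with $m(S')\le\frac{\lambda}{\lambda+2}\,m(S)$.

On $Z$ consider the tame function
$$F=F(\tau)=-c+\lambda\big(\cos a-\cos(a+\tau)\big).$$
By (5) and (9), $II_\tau\le\cot(a+\tau)\,I_\tau$. Therefore
$$\operatorname{Hess}F=\lambda\cos(a+\tau)\,d\tau^2-\lambda\sin(a+\tau)\,II_\tau\ \ge\ -\lambda\cos(a+\tau)\,g.\tag{10}$$
For every future unit timelike vector $n$,
$$dF(n)\ge\lambda\sin(a+\tau)>0.\tag{11}$$
On $S^\eta$ we have $F=2c$ and $H\le c$. On $S^{-\eta}$ we have $F=F(-\eta)<-c$ and $H\ge-c$. So $F$ is adapted, and Proposition 4.4 gives an admissible $S'\subset Z$ with $H=F$. Let $\tau_-$ and $\tau_+$ be the minimum and maximum of $\tau$ on $S'$.

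*Lower bound for $H$.* Lemma 3.2 gives $F(\tau_-)\ge\inf_{S^{\tau_-}}H$. If $\tau_-<0$, the left side is less than $-c$ and the right side is at least $-c$. So $\tau\ge0$ on $S'$, and $H\ge-c$ there.

*Contraction.* Lemma 3.2 and (5) give
$$m(S')=F(\tau_+)+c\le m(S)-2\tau_+.$$
Also $m(S')\le\lambda\tau_+$, since $F'\le\lambda$. Hence $(1+2/\lambda)\,m(S')\le m(S)$. In particular $H\le c$ on $S'$.

*Curvature bound.* Suppose $\sup_{S'}k_1>\cot a$. Then $k_1>\cot a$ at the points $x_j$ of Lemma 3.3(b), for large $j$. By (10), (11) and $\tau\ge0$,
$$\operatorname{Hess}F(e_j,e_j)+dF(n)\,k_1\ \ge\ \lambda\sin(a+\tau)\big(k_1-\cot(a+\tau)\big)\ \ge\ 0.$$
Since $k_1\ge c+1$ and $H\le c$, the remaining term of (6) is at least $(c+2)c>0$. This contradicts (6). So $S'\in\mathcal S$, and the claim is proved.

After finitely many steps we obtain $S\in\mathcal S$ with $m(S)<2\eta$. By (5),
$$H\le-c+m(S)-2\eta<-c\ \text{ on }S^\eta,\qquad H\ge-c+2\eta\ \text{ on }S^{-\eta}.$$
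The constant function $-c$ is therefore adapted to the slab about $S$. Apply Proposition 4.4 once more. ∎

## 6. The CMC foliation

From now on, exclude the two exceptional cases of Theorem A. For $\sigma\in(0,\pi/2)$ put
$$H_\sigma=2\cot2\sigma=\cot\sigma-\tan\sigma,\qquad\text{so that}\quad \frac{dH_\sigma}{d\sigma}=-(H_\sigma^2+4).$$

**Lemma 6.1.** *Let $S$ be admissible with $H\equiv H_\sigma$. Then $\chi_\theta<0$ and $\sup K<0$. Consequently*
$$-\tan\sigma<\inf k_2\le\sup k_1<\cot\sigma.\tag{12}$$

*Proof.* We have $K=(k_1-\cot\sigma)(k_1+\tan\sigma)$ and $k_1\ge H_\sigma/2>-\tan\sigma$. Inequality (6) with $F$ constant gives $\sup k_1\le\cot\sigma$. So $K\le0$.

Let $B_0$ be the trace-free part of $B$. Then $K=\frac12|B_0|^2-\frac14(H^2+4)$, and (3) gives
$$\Delta K=|\nabla B_0|^2+2K|B_0|^2\ \ge\ (H^2+4)K.\tag{13}$$

Suppose $K\equiv0$. Then $\chi_\theta=0$, and $B_0$ is parallel and nonzero. So $B_0$ is invariant under the holonomy around each singular point, which is a rotation by $\theta_i$. This forces every $\theta_i=\pi$. The number of particles is then $2\chi(\Sigma)$, which gives exactly the two excluded cases.

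Thus $K\not\equiv0$ and $\chi_\theta<0$. By (13) and the strong maximum principle, $K<0$ on $S^\circ$.

On a small disc about a singular point, (2) gives
$$\Delta(1+\rho)=\rho^{-1}+O(\rho)\ge(H^2+4)(1+\rho).$$
Choose $\varepsilon>0$ so that $K+\varepsilon(1+\rho)\le0$ on the boundary of this disc. By Lemma 3.3(a), the inequality holds inside too. Hence $\sup K<0$. This gives the upper bound in (12), and the lower bound follows from $k_2=H_\sigma-k_1$. ∎

**The lapse.** By Proposition 5.1 and Lemma 4.2, there is a smooth family of admissible surfaces $\Sigma_\sigma$ with $H=H_\sigma$, defined on a maximal interval $(\sigma_-,\sigma_+)\subset(0,\pi/2)$. Its normal speed $\varphi$ lies in $\mathcal X$. Since $|B|^2+2=H^2+4+2K$, equation (4) becomes
$$\Delta\varphi-(H^2+4+2K)\varphi=-(H^2+4).$$
By Lemma 6.1, for each $\sigma$ there is $\varepsilon>0$ with $(1+\varepsilon)(H^2+4+2K)\le H^2+4$. Applying Lemma 3.3(a) to $1+\varepsilon-\varphi$ gives
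$$\varphi>1\quad\text{on }\Sigma_\sigma,\text{ including the singular points.}\tag{14}$$
So the surfaces move strictly to the future and foliate an open set. Off the particles, $\sigma$ is a smooth function on this set, with timelike gradient.

**The interval is $(0,\pi/2)$.** Suppose $\sigma_+<\pi/2$. By (12), for $\sigma$ near $\sigma_+$ the surfaces have uniformly bounded curvatures, and hence slabs of a fixed half-width $\eta$. Fix such a value $\sigma_1$ with $|H_{\sigma_1}-H_{\sigma_+}|<2\eta$.

By Lemma 3.2 and (5), the surfaces $\Sigma_\sigma$ with $\sigma_1<\sigma<\sigma_+$ cannot reach the boundary of the slab about $\Sigma_{\sigma_1}$. By Lemma 4.3 and monotonicity, they converge in $\mathcal X$ to an admissible surface with $H=H_{\sigma_+}$. Lemma 4.2, with its uniqueness statement, then extends the family past $\sigma_+$. This is a contradiction. Similarly $\sigma_-=0$.

**The leaves fill $M$.** The quantity $\max_{\Sigma_\sigma}\mathbf t$ decreases as $\sigma\downarrow0$. Suppose it stays bounded. Take $\mathbf t'$ from Lemma 2.1 with $R$ large. For small $\sigma$, the maximum of $\mathbf t'$ on $\Sigma_\sigma\cap\{|\mathbf t|\le R\}$ is attained in $\{|\mathbf t|<R/2\}$. At that point $\Sigma_\sigma$ touches a level set of $\mathbf t'$ from the past.

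These level sets have uniformly bounded mean curvature, by compactness and because they are totally geodesic near the particles. Lemma 3.2 then bounds $H_\sigma$ from above, which is false as $\sigma\to0$. Thus $\max_{\Sigma_\sigma}\mathbf t\to-\infty$ as $\sigma\to0$. Symmetrically, $\min_{\Sigma_\sigma}\mathbf t\to+\infty$ as $\sigma\to\pi/2$. Every flow line of $T$ is therefore covered by the leaves.

**Uniqueness.** Let $S$ be a smooth orthogonal closed surface of constant mean curvature $H$. Let $\sigma_1\le\sigma_2$ be the extreme values of $\sigma$ on $S$. Lemma 3.2 gives $H_{\sigma_1}\le H\le H_{\sigma_2}$. Since $H_\sigma$ is strictly decreasing, $\sigma_1=\sigma_2$, so $S$ is a leaf.

This proves statement 3 of Theorem A, and statement 4 for the CMC foliation.

## 7. The Gauss curvature foliation and the convex core

### Construction

By (12), Lemma 3.1 applies to $\Sigma_\sigma$ on an open interval containing $[-\sigma,\pi/2-\sigma]$. Define the admissible surfaces
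$$P_\sigma=(\Sigma_\sigma)^{-\sigma},\qquad Q_\sigma=(\Sigma_\sigma)^{\pi/2-\sigma}=(P_\sigma)^{\pi/2}.$$
If $k_1,k_2$ are the principal curvatures of $\Sigma_\sigma$, those of $P_\sigma$ are
$$\kappa_m=\cot\sigma\;\frac{k_m+\tan\sigma}{\cot\sigma-k_m}>0.$$
The CMC condition says that $k_1+\tan\sigma=\cot\sigma-k_2$, and likewise with the indices exchanged. So $\kappa_1\kappa_2=\cot^2\sigma$. The principal curvatures of $Q_\sigma$ are $-1/\kappa_m$. Hence:

- $P_\sigma$ is strictly future-convex, with $K=-1/\sin^2\sigma$;
- $Q_\sigma$ is strictly past-convex, with $K=-1/\cos^2\sigma$.

In particular, **$M$ is convex**.

In a variation through unit speed geodesics, the component of the variation field along the geodesic is constant. Apply this to the normal geodesics of $\Sigma_\sigma$. Both $-\sigma$ and $\pi/2-\sigma$ have derivative $-1$, so the families $P_\sigma$ and $Q_\sigma$ have normal speed $\varphi-1$. This is positive by (14). Along a particle the same formula holds directly in the coordinate $t$.

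Thus the heights of $P_\sigma$ and $Q_\sigma$ on each flow line of $T$ are continuous and strictly increasing in $\sigma$. Each family foliates an open set. Off the particles, the leaf parameter is smooth and has timelike gradient.

Since $P_\sigma$ lies in the past of $\Sigma_\sigma$, it tends to the past end of $M$ as $\sigma\to0$. So $\Omega^-=\bigcup_\sigma P_\sigma$ is the union of the open pasts of the $P_\sigma$. Likewise, $\Omega^+=\bigcup_\sigma Q_\sigma$ is the union of the open futures of the $Q_\sigma$.

The mean curvature of $P_\sigma$ is at least $2\cot\sigma>0$. By Lemma 3.2, the last CMC leaf that it meets has $H>0$. Therefore $\Omega^-$ lies in the open past of $\Sigma_{\pi/4}$, and symmetrically $\Omega^+$ lies in its open future. The set $M\setminus(\Omega^-\cup\Omega^+)$ contains $\Sigma_{\pi/4}$. It is compact, being closed and contained between $P_{\pi/4}$ and $Q_{\pi/4}$.

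### Identification of the convex core

Fix $\sigma$. The open future of $P_\sigma$ is foliated by the admissible surfaces
$$(P_\sigma)^r\quad(0<r\le\pi/2),\qquad\text{followed by}\qquad Q_{\sigma'}\quad(\sigma'>\sigma).\tag{15}$$
Let $P$ be any future-convex Cauchy surface. If $P$ meets this region, it touches a last leaf of (15) from the past. By Lemma 3.2(b), that leaf has $\sup k_2\ge0$.

On $Q_{\sigma'}$ we have $\sup k_2<0$. On $(P_\sigma)^r$ we have $k_2\le\tan(\pi/2-\sigma-r)$, because $\kappa_2\le\cot\sigma$. Hence, for every $\sigma$, the surface $P$ lies in the closed past of $(P_\sigma)^{\pi/2-\sigma}$.

Let $x$ be in the open past of $P$. Join it to $P$ by a flow segment of $T$, of Lorentzian length $\ell>0$. If $x\notin\Omega^-$, then for every $\sigma$ this segment lies in $P_\sigma\times[0,\pi/2-\sigma]$. This gives $\ell\le\pi/2-\sigma$ for every $\sigma$, which is impossible.

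So $\Omega^-$ is exactly the union of the open pasts of all future-convex Cauchy surfaces. With the time-reversed statement, we obtain
$$M\setminus C(M)=\Omega^-\sqcup\Omega^+.$$

### Uniqueness

Let $P$ be a smooth orthogonal closed surface of constant curvature $K<-1$. Its shape operator is definite, and after reversing time we may assume it is positive. Write $\det B=\cot^2\sigma$.

Suppose $P$ meets the open future of $P_\sigma$. Apply Lemma 3.2(a) to the last leaf of (15) that $P$ meets. Since $B>0$, this leaf is not a $Q_{\sigma'}$. So it is $(P_\sigma)^r$ with $r>0$. By (5), along a sequence of points,
$$0<k_m^P\le\kappa_m-r+o(1),\qquad m=1,2.$$
The $\kappa_m$ are bounded, so this contradicts $k_1^Pk_2^P=\cot^2\sigma=\kappa_1\kappa_2$.

Hence $P$ lies in the closed past of $P_\sigma$. Let $P_{\sigma_1}$, with $\sigma_1\le\sigma$, be the first leaf that $P$ meets. The time-reversed Lemma 3.2(a) gives $\cot^2\sigma\ge\cot^2\sigma_1$. Thus $\sigma_1=\sigma$ and $P=P_\sigma$.

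This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

### The examples

Give $\mathbb R^4$ the form $-x_0^2+x_1^2-x_2^2+x_3^2$. The map
$$(s,\xi,\xi')\mapsto(\cos s\cosh\xi,\ \cos s\sinh\xi,\ \sin s\cosh\xi',\ \sin s\sinh\xi')$$
parametrizes a region of the AdS quadric, with metric $-ds^2+\cos^2s\,d\xi^2+\sin^2s\,d\xi'^2$.

Consider the box $|s-\pi/4|<\pi/8$, $0\le\xi,\xi'\le1$. Its four walls are timelike planes, with inward unit normals
$$v_1=(0,1,0,0),\quad v_2=(0,0,0,1),\quad v_3=-(\sinh1,\cosh1,0,0),\quad v_4=-(0,0,\sinh1,\cosh1).$$
Consecutive walls meet at right angles.

The $v_j$ form a basis, so every nearby Gram matrix is realized by a nearby basis. We can therefore move the walls slightly so that the four dihedral angles become $\theta_j/2$, for any $\theta_1,\dots,\theta_4$ close to $\pi$.

Double the perturbed box along its walls. The result is an AdS spacetime with four particles of angles $\theta_j$. The function $s$ is proper onto its interval, and the coordinate speed of a causal curve is at most a constant times $\dot s$. So the level sets of $s$ are Cauchy spheres. Let $M$ be the maximal extension. Then
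$$2\pi\chi_\theta=\theta_1+\dots+\theta_4-4\pi.$$

The holonomy of $M$ contains the products $r_ir_j$ of the reflections in the walls. A vector fixed by $r_ir_j$, with $i\ne j$, is orthogonal to $v_i$ and $v_j$. Hence the holonomy fixes no nonzero vector.

### Proof of (a)

Take all $\theta_j>\pi$, so that $\chi_\theta>0$. Suppose $S$ is a smooth orthogonal locally convex Cauchy surface. After reversing time, $B\ge0$.

By (1), its local graphs satisfy $D^2u\ge-C\rho$. Together with $u-u(0)=o(\rho)$, this semiconvexity, applied on balls of radius comparable to $\rho$, gives $Du=o(1)$. It also gives $|D^2u|\le\Delta_0u+C'\rho$. By the divergence theorem,
$$\int_{r<\rho<2r}|D^2u|=o(r).$$
So $\int_{\rho=r}|D^2u|\to0$ along some sequence $r\to0$.

We have $I_{ij}=\delta_{ij}+o(1)$ and $|DI_{ij}|\le C(\rho+|D^2u|)$. Hence the total geodesic curvature of these circles tends to the cone angle. Gauss–Bonnet on the complement of the discs, with $K\le-1$, gives $\chi_\theta<0$. This is a contradiction.

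### Proof of (b)

Take $\theta_1>\pi$ and $\sum\theta_j<4\pi$, so that $\chi_\theta<0$. If an admissible surface has $B>0$ and $\det B=\cot^2\sigma$, then by Lemma 3.1 its parallel surface at distance $\sigma$ is admissible with $H=H_\sigma$. So, up to time reversal, it suffices to rule out an admissible CMC surface $S$.

By the Codazzi equation, the trace-free part of $II$ is the real part of a holomorphic quadratic differential $q$ on $S^\circ$. By admissibility, $|q|$ is at most a constant times the area form.

By (2), near a singular point $I$ is $(1+O(\rho^2))$-quasiconformal to the flat cone. So this end is a puncture, with a conformal coordinate $z$ satisfying $\log|z|=(\nu+o(1))\log\rho$. Consequently
$$\int_{|z|<r}|q|\le r^{\theta_j/\pi-o(1)}.$$
Integrability shows that $q$ has at most simple poles. A simple pole would make the integral comparable to $r$, so there is no pole at the first particle.

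A quadratic differential on the sphere with at most three simple poles, and no other poles, is zero. Thus $B=k\,\mathrm{Id}$ with $k$ constant. If $X$ is the developed position vector of $S^\circ$, then $n-kX$ is a nonzero constant vector. It is fixed by the holonomy, because $S^\circ$ carries the fundamental group of the regular part of $M$. This is a contradiction. ∎
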